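# A short proof that double root free subword complexes are polytopal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li recently proved that every double root free spherical subword complex, in an arbitrary Coxeter group, is dual to a simple polytope. This polytope projects onto the brick polytope, and it is a lattice polytope in Kac–Moody type. We give a short elementary proof of the full theorem. We write the polytope down directly, as the set of nonnegative solutions of an explicit linear system, and verify it by two inductions along the lexicographic order of the facets. The proof uses no topology, algebraic geometry, hyperplane arrangements or genericity arguments.

## 1. Introduction

### Previous results

Knutson and Miller [KM, Question 6.4] asked whether every spherical subword complex is the boundary complex of a simplicial polytope. The best results obtained from brick polytopes are the following.

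- Pilaud and Stump [PS2], extending work of Pilaud and Santos [PSa] in type A, proved this for root independent complexes of finite Coxeter groups. Jahn and Stump [JS] developed the convex geometry further.
- Bossinger, Gorsky and Simental [BGS] proved it for double root free complexes of finite Weyl groups. They use cluster structures on braid varieties, torus actions on brick varieties, and moment polytopes.
- Li [Li, Theorem 4.4 and Remark 4.5] proved it for double root free complexes of all Coxeter groups, by constructing a *lifted brick polytope*. To our knowledge, this is the only previous proof in this generality, and the most elementary one even for finite Weyl groups.

### Notation

Let $(W,S)$ be a Coxeter system with $S$ finite. Let $E$ be a finite-dimensional real vector space with linearly independent simple roots $\alpha_s\in E$ and simple coroots $\alpha_s^\vee\in E^*$, on which $W$ acts by $s\mu=\mu-\langle\mu,\alpha_s^\vee\rangle\alpha_s$. The matrix $(\langle\alpha_t,\alpha_s^\vee\rangle)$ is either that of the standard geometric representation, which is available for every $W$, or a generalized Cartan matrix with Weyl group $W$. We call the latter the *Kac–Moody case*. Choose weights $\omega_t\in E$ with $\langle\omega_t,\alpha_s^\vee\rangle=\delta_{st}$.

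Let $Q=q_1\cdots q_m$ be a word in $S$ with Demazure product $\pi$, and put $d=m-\ell(\pi)$. The facets of the spherical subword complex $\Delta=\mathrm{SC}(Q,\pi)$ are the $d$-subsets $I\subseteq[m]$ whose complementary subword is a reduced word for $\pi$. Let $X$ be the union of the facets.

For a facet $I$, let $x_k^I$ be the ordered product of the letters $q_l$ with $l\le k$ and $l\notin I$. Thus $x_0^I=1$ and $x_m^I=\pi$. The roots, weights and brick vector of $I$ are
$$
r(I,k)=x_{k-1}^I\alpha_{q_k},\qquad w(I,k)=x_{k-1}^I\omega_{q_k},\qquad B(I)=\sum_{k=1}^m w(I,k).
$$
The *brick polytope* is the convex hull of the brick vectors.

As in [Li], the complex is *double root free* if every subword of $Q$ with product $\pi$ is reduced. The notion goes back to [PS1]. We use only the following consequence, proved in Section 2:

> **(N)** For each facet $I$, no two of the roots $r(I,i)$, $i\in I$, are proportional.

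The complex is *root independent* if these roots are linearly independent for each facet. This also implies (N).

### The polytope

For $y\in\mathbb R^X$ and a facet $I$, put
$$
\phi_I(y)=B(I)-\sum_{i\in I}y_i\,r(I,i).
$$
Define
$$
\boxed{\;A=\{y\in\mathbb R^X:\ \phi_I(y)\text{ is the same for all facets }I\},\qquad P=A\cap\mathbb R_{\ge0}^X.\;}\tag{1}
$$
Write $\phi:A\to E$ for the common value of the $\phi_I$.

**Theorem.** *Suppose that $\Delta$ satisfies* (N), *as every double root free spherical subword complex does.*

1. *For each facet $I$, the functions $y_i$, $i\in I$, are affine coordinates on $A$. Let $v_I\in A$ be their origin, and let $(e_i^I)_{i\in I}$ be the corresponding basis of the direction space $M$ of $A$. Then $\phi(v_I)=B(I)$, and the linear part $p$ of $\phi$ sends $e_i^I$ to $-r(I,i)$.*
2. *$P$ is a simple $d$-dimensional polytope. Its vertices are the pairwise distinct points $v_I$, and its tangent cone at $v_I$ is $\operatorname{cone}\{e_i^I:i\in I\}$.*
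3. *The map $F\mapsto\operatorname{conv}\{v_I:I\supseteq F\}$ is an anti-isomorphism from the face poset of $\Delta$ to the poset of nonempty faces of $P$. In particular, edges correspond to flips, and $\Delta$ is the boundary complex of the polar of $P$ about any relative interior point.*
4. *In the Kac–Moody case, every $v_I$ lies in $\mathbb Z^X$, and every $(e_i^I)_{i\in I}$ is a basis of the lattice $M\cap\mathbb Z^X$.*
5. *The map $\phi$ sends $P$ onto the brick polytope. If $\Delta$ is root independent, it is an affine isomorphism between them.*

Section 5 checks that $P$ is a translate of Li's lifted brick polytope, with the same lattice and the same bases. So the Theorem contains the main result [Li, Theorem 4.4 and Remark 4.5], as well as its root independent version [Li, Theorem 3.3 and Proposition 3.8].

### What is new

The polytopality theorem is due to Li. The description (1) and the proof are new. Li builds the ambient space abstractly, by gluing one space per facet, and defines the polytope by its vertices. We start from its equations and inequalities, which simplifies each of the three main steps.

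| Step | In [Li] | Here |
|---|---|---|
| Ambient space and lifted vertices | The Knutson–Miller sphere theorem, simple connectivity, the dual cell decomposition, and two monodromy computations (Propositions 4.1 and 4.3) | Solve for one unknown at a time (Lemma 3) |
| Global convexity | A wall-crossing count in a hyperplane arrangement, and generic perturbations (Lemma 3.4 and Proposition 3.5) | One induction (Lemma 4) |
| Face lattice | Connectivity of links, and an induction along edge paths (Proposition 3.5) | Set coordinates equal to zero |

We do not assume that $\Delta$ is a sphere; this is a consequence.

Several ingredients have precedents. Lemma 1 is the flip rule of [CLS, PS2]. Lemma 2 describes the greedy facets of [PS1] and underlies the lexicographic shelling of [KM]. Li uses versions of both, and we reprove them. Slices of an orthant by flip relations appear in [ABHY, PPPP]. The "two lines" step in Lemma 3 is familiar from Morse theory on GKM graphs [GZ]; see [McD] for lifting such graphs to polytopes. Lemma 4 is modelled on the parametric simplex method [GS].

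## 2. Flips and descents

We use four standard facts about Coxeter groups. For (C1)–(C3), see [H, Chapter 5] and [K, Chapters 3 and 5]. For (C4), see [KM, Lemma 3.4].

- **(C1)** The root $u\alpha_s$ and the coroot $u\alpha_s^\vee$ are positive if $\ell(us)>\ell(u)$, and negative otherwise. Here positive means a nonnegative combination of the simple roots or coroots.
- **(C2)** The coroot $\beta^\vee=u\alpha_s^\vee$ and the reflection $s_\beta=usu^{-1}$ depend only on $\beta=u\alpha_s$, and $s_\beta\mu=\mu-\langle\mu,\beta^\vee\rangle\beta$. For two roots, being proportional, being equal up to sign, and having the same reflection are equivalent.
- **(C3)** (Strong exchange.) If $\ell(s_\beta u)<\ell(u)$, then each reduced word for $u$ has exactly one letter whose deletion gives a word for $s_\beta u$.
- **(C4)** $Q$ contains a reduced word for its Demazure product $\pi$, and no longer reduced word.

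Let $I$ be a facet. By (C1), $r(I,k)>0$ for $k\notin I$. In the subword complementary to $I$, inserting or deleting the letter at position $k$ multiplies $x_k^I,\dots,x_m^I$ on the left by $s_{r(I,k)}$. Making this change at two positions $k<l$, the later one first, gives a subword with product $s_{r(I,k)}s_{r(I,l)}\pi$. Therefore
$$
\text{changing positions }k\ne l\text{ preserves the product }\pi\iff r(I,k)=\pm r(I,l).\tag{2}
$$
For $k,l\in I$, the new subword has length $\ell(\pi)+2$. So double root freeness implies (N).

**Lemma 1 (flips).** *Let $I$ be a facet, $i\in I$ and $\beta=r(I,i)$. There is a unique $j\notin I$ such that $J=(I\setminus\{i\})\cup\{j\}$ is a facet. We have $j<i$ if and only if $\beta<0$. Moreover, for all $k$,*
$$
r(J,j)=-\beta,\qquad r(J,k)=r(I,k)+c_k\beta,\qquad w(J,k)=w(I,k)-\lambda_k\beta,
$$
*where $c_k,\lambda_k$ are real numbers and $\lambda:=\sum_k\lambda_k>0$. In the Kac–Moody case these numbers are integers.*

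*Proof.* Inserting $q_i$ gives a word of length $\ell(\pi)+1$ for $s_\beta\pi$. It is not reduced by (C4), so $\ell(s_\beta\pi)<\ell(\pi)$. By (C3), exactly one $j\notin I$ has $s_{r(I,j)}=s_\beta$. Now (2) gives the first assertion.

The remaining assertions are symmetric in $(I,i)$ and $(J,j)$, so assume $i<j$. Then $x_{k-1}^J=s_\beta x_{k-1}^I$ for $i<k\le j$, and $x_{k-1}^J=x_{k-1}^I$ for all other $k$. The roots $\beta=r(J,i)$ and $r(I,j)=\pm\beta$ are positive, because $i\notin J$ and $j\notin I$. Hence $r(I,j)=\beta$ and $r(J,j)=-\beta$. The other two formulas hold with
$$
c_k=-\langle r(I,k),\beta^\vee\rangle,\qquad \lambda_k=\langle w(I,k),\beta^\vee\rangle\qquad(i<k\le j),
$$
and $c_k=\lambda_k=0$ otherwise. These pairings are integers in the Kac–Moody case.

For $i<k\le j$, write $x_{k-1}^I=x_{i-1}^Iu$. Then $q_iu$ is a factor of the reduced word complementary to $J$, so $\lambda_k=\langle\omega_{q_k},u^{-1}\alpha_{q_i}^\vee\rangle\ge0$ by (C1). Finally, $\lambda_j=\langle w(I,j),r(I,j)^\vee\rangle=1$. ∎

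Substituting Lemma 1 into the definition of $\phi_J$ gives, for every $y$,
$$
\phi_J(y)-\phi_I(y)=\Bigl(y_i+y_j-\lambda-\sum_{k\in I\cap J}c_ky_k\Bigr)\,r(I,i).\tag{3}
$$

Call $i\in I$ a *descent* of $I$ if $r(I,i)<0$, and let $D(I)$ be the set of descents. Order the facets lexicographically, as increasing sequences. By Lemma 1, **flipping a descent gives an earlier facet.**

**Lemma 2 (greedy facets).** *Let $F$ be a face of $\Delta$.*

*(a) The first facet containing $F$ is the only facet $I\supseteq F$ with $D(I)\subseteq F$.*

*(b) At most one facet $I\supseteq F$ satisfies $I\setminus F\subseteq D(I)$.*

*Proof.* The first facet containing $F$ has no descent outside $F$, since flipping it would give an earlier facet containing $F$.

For uniqueness, let $I\supseteq F$ be a facet and let $k\in[m]\setminus F$. If $k\notin I$, then $x_{k-1}^I\alpha_{q_k}>0$ and $x_k^I\alpha_{q_k}<0$. If $k\in I$, both of these roots equal $r(I,k)$.

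So under the condition in (a), $k\in I$ if and only if $x_k^I\alpha_{q_k}>0$. This determines $I$ from right to left, starting from $x_m^I=\pi$. Under the condition in (b), $k\in I$ if and only if $x_{k-1}^I\alpha_{q_k}<0$. This determines $I$ from left to right, starting from $x_0^I=1$. ∎

Taking $F=\varnothing$, we see that the first facet $I^+$ is the only facet without descents. So every facet is joined to $I^+$ by flipping descents.

## 3. Solving the equations

From now on, assume (N).

**Lemma 3.** *For every facet $I$, the restriction map $A\to\mathbb R^I$ is a bijection. In the Kac–Moody case, it maps $A\cap\mathbb Z^X$ onto $\mathbb Z^I$.*

*Proof.* We first treat $I^+$. Prescribe $y$ on $I^+$, and put $z=\phi_{I^+}(y)$. We go through the other facets $I$ in order, extending $y$ to $I$ so that $\phi_I(y)=z$. There are two cases.

*$I$ has exactly one descent $i$.* Flipping $i$ gives an earlier facet $J$, so $y$ is already defined on $J\supseteq I\setminus\{i\}$. By Lemma 2(a), $I$ is the first facet containing $i$, so $y_i$ is not yet defined. By (3), exactly one value of $y_i$ gives $\phi_I(y)=\phi_J(y)=z$. In the Kac–Moody case, this value is an integer if the previous ones are.

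*$I$ has two distinct descents $i,i'$.* Both $I\setminus\{i\}$ and $I\setminus\{i'\}$ lie in earlier facets, so $y$ is already defined on all of $I$. Applying (3) to the two flips, and then (N), gives
$$
\phi_I(y)-z\in\mathbb R\,r(I,i)\cap\mathbb R\,r(I,i')=\{0\}.
$$

So the prescribed values extend to exactly one point of $A$, which proves the lemma for $I^+$.

For any flip from $I$ to $J$, equation (3) shows that the points of $A$ satisfy
$$
y_i+y_j=\lambda+\sum_{k\in I\cap J}c_ky_k.\tag{4}
$$
Hence $y|_I$ and $y|_J$ are related by an invertible affine map, which is integral in both directions in the Kac–Moody case. The lemma therefore passes along flips from $I^+$ to every facet. ∎

Lemma 3 defines $v_I$ and $e_i^I$ through the identity
$$
y=v_I+\sum_{i\in I}y_i\,e_i^I\qquad(y\in A).\tag{5}
$$
Part 1 of the Theorem follows, since $\phi=\phi_I$ on $A$. So does part 4: the points $v_I$ and $v_I+e_i^I$ are integral by Lemma 3, and the coefficients of a vector of $M$ in the basis $(e_i^I)_{i\in I}$ are its entries on $I$.

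For a flip from $I$ to $J$, use (4) to eliminate $y_i$ from (5), and compare the result with (5) for $J$. This gives
$$
v_J=v_I+\lambda e_i^I,\qquad e_j^J=-e_i^I,\qquad e_k^J=e_k^I+c_ke_i^I\quad(k\in I\cap J).\tag{6}
$$

## 4. Convexity

Call $a\in\mathbb R^X$ *admissible* if $a\ge0$ and its support is a face of $\Delta$. Write $a\sim b$ if the function $\sum_k(a_k-b_k)y_k$ is constant on $A$.

**Lemma 4.** *If $a$ and $b$ are admissible and $a\sim b$, then $a=b$.*

*Proof.* Let $\mathrm{ht}$ be a linear form on $E$ equal to $1$ on every simple root. For a facet $I$, let $h^I\in\mathbb R^X$ have entry $\mathrm{ht}\,r(I,i)$ at each $i\in I$, and $0$ elsewhere. It is negative on $D(I)$ and positive on $I\setminus D(I)$. On $A$ we have $\sum_k h_k^Iy_k=\mathrm{ht}\,B(I)-\mathrm{ht}\,\phi(y)$. Hence $h^I\sim h^J$ for all facets $I,J$.

Let $I$ and $J$ be the first facets containing $\operatorname{supp}a$ and $\operatorname{supp}b$, respectively. We use induction on the sum of their ranks in the lexicographic order. It suffices to show that $I=J$, because the $y_i$, $i\in I$, are coordinates on $A$.

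If neither facet has a descent, then $I=J=I^+$. Otherwise there is a largest $t\ge0$ such that
$$
a'=a+t\,h^I\ge0\qquad\text{and}\qquad b'=b+t\,h^J\ge0.
$$
We have $t>0$, because $D(I)\subseteq\operatorname{supp}a$ and $D(J)\subseteq\operatorname{supp}b$ by Lemma 2(a).

The vectors $a'$ and $b'$ are supported in $I$ and $J$, and $a'\sim b'$. By maximality of $t$, one of them vanishes at a descent of its facet, and so is supported in an earlier facet. By induction, $a'=b'$.

Let $F\subseteq I\cap J$ be their common support. Since $t>0$, it contains both $I\setminus D(I)$ and $J\setminus D(J)$. Lemma 2(b) gives $I=J$. ∎

**Proof of parts 2, 3 and 5 of the Theorem.** Let $f$ be an affine function on $A$, and let $I$ be any facet minimizing $f(v_I)$. By (6), for each $i\in I$ one of the points $v_J$ equals $v_I+\lambda e_i^I$ with $\lambda>0$. Hence, in the coordinates (5),
$$
f(y)=f(v_I)+\sum_{i\in I}b_iy_i\qquad\text{with all }b_i\ge0.\tag{7}
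$$
In particular, $f\ge\min_Jf(v_J)$ on $P$. Since $f$ is arbitrary, $P$ lies in the convex hull of the points $v_J$.

Now take $f=y_k$, with $k\in X$. Extend $b$ by zero outside $I$. Then (7) says that $b\sim\varepsilon_k$, where $\varepsilon_k$ is the $k$-th unit vector. Both vectors are admissible, so $b=\varepsilon_k$ by Lemma 4, and $k\in I$. Thus every facet $I$ minimizing $(v_I)_k$ contains $k$, and the minimum is $0$. In other words,
$$
(v_I)_k=0\ \text{ for }k\in I,\qquad (v_I)_k>0\ \text{ for }k\in X\setminus I.\tag{8}
$$

So the points $v_I$ are distinct and lie in $P$, and $P$ is their convex hull. By (8), near $v_I$ the polytope $P$ is just the orthant $\{y_i\ge0:i\in I\}$ in the coordinates (5). This proves part 2.

Since $P=A\cap\mathbb R^X_{\ge0}$, its nonempty faces are the nonempty sets
$$
P_F=\{y\in P:y_k=0\text{ for all }k\in F\},\qquad F\subseteq X.
$$
By (8), $P_F=\operatorname{conv}\{v_I:I\supseteq F\}$, which is nonempty exactly when $F\in\Delta$. In that case, the orthant at any of its vertices shows that $\dim P_F=d-|F|$, and that $F$ is exactly the set of coordinates vanishing identically on $P_F$. So $F\mapsto P_F$ is an anti-isomorphism, and polarity gives the rest of part 3.

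Finally, $\phi(v_I)=B(I)$ shows that $\phi(P)$ is the brick polytope. If $\Delta$ is root independent, then $p$ sends a basis of $M$ to linearly independent vectors, so $\phi$ is injective. This proves part 5. ∎

**Example.** In type $A_2$, take $Q=ststs$. The facets, in order, are $12,15,23,34,45$. The middle three have the single descents $5,3,4$, and Lemma 3 gives in turn
$$
y_5=2-y_2,\qquad y_3=1-y_1+y_2,\qquad y_4=1-y_2+y_3=2-y_1.
$$
The facet $45$ has two descents, and its relations $y_1+y_4=2$ and $y_3+y_5=1+y_4$ hold automatically. So $P$ is the pentagon given by $0\le y_1,y_2\le2$ and $y_1-y_2\le1$.

## 5. Identification with the lifted brick polytope

Li's lattice $M_Q$ is obtained by gluing the free abelian groups with bases $(e_i^I)_{i\in I}$ along the last two relations in (6). By part 4 of the Theorem, our vectors $e_i^I$ are bases of a single lattice, and they satisfy these relations. So the gluing is consistent, $M_Q=M\cap\mathbb Z^X$, and Li's projection is our $p$. For a general Coxeter group, the same holds with the real vector space $M$.

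Li's lifted brick vectors are determined by $\widetilde B(I^+)=0$ and the flip rule $\widetilde B(J)-\widetilde B(I)=\lambda e_i^I$. The first relation in (6) therefore gives
$$
\widetilde B(I)=v_I-v_{I^+},
$$
and the lifted brick polytope is $P_Q=P-v_{I^+}$.

The individual lifted weights of [Li, Proposition 4.3] were not needed above, but they come from the same argument. Fix $k$, and replace $B(I)$ by $w(I,k)$ in the definition of $\phi_I$. This replaces $\lambda$ by $\lambda_k$ and leaves the homogeneous equations defining $M$ unchanged. Section 3 does not use $\lambda>0$, so it yields points $v_{I,k}$ with $v_{J,k}=v_{I,k}+\lambda_ke_i^I$. The lifted weights are $\widetilde w(I,k)=v_{I,k}-v_{I^+,k}$.
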